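# Clusters of resonant triads: Chaotic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant triads sharing one mode are known to be integrable in two situations: 1) for special initial data, and 2) for all initial data, when the connections are of one type and the coupling coefficients are equal or in the ratio 2. For other coefficients, chaos has been seen in numerical Poincaré sections. In this paper we prove that the second list marks the exact border of chaos. Every two-triad butterfly outside it has a Smale horseshoe, however close its coefficients are to the integrable values. A star of any number of triads has zero topological entropy if and only if it is on the list. Consequences are derived for bigger clusters, for detuned butterflies and for the Hamiltonian 1:1:2 resonance.

## I. Introduction

In a weakly nonlinear wave system of finite size, exact resonances organize the Fourier modes into clusters that evolve independently. The long-time predictability of the energy exchange then becomes a question about a few ordinary differential equations. In three-wave systems their building block is the triad
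$$\dot B_1=ZB_2^*B_3,\qquad \dot B_2=ZB_1^*B_3,\qquad \dot B_3=-ZB_1B_2. \tag{1}$$
The mode $B_3$ is called active (A), and $B_1,B_2$ are called passive (P). The equation for a mode of a cluster is obtained by adding the right-hand sides of (1) over the triads containing it. A *star* consists of $N$ triads with one mode common to all and no other shared modes. A *butterfly* is a star with $N=2$, and is of PP-, AP- or AA-type.

Stars were studied by Menyuk, Chen and Lee [1,2] by Painlevé analysis, Lax pairs and numerical integration. Their work and that of Verheest [3] established integrability when all connections are of one type and the coefficients are equal or in the ratio 2. Bustamante and Kartashova [4] integrated the PP-butterfly with arbitrary coefficients on the zero level of the Hamiltonian. In [5] they collected the integrable cases for kites, butterflies, rays and stars, and illustrated chaotic behaviour by a Poincaré section of the PP-butterfly with coupling ratio 3/4.

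Rigorous obstructions to integrability come from the theory of normal forms. The cubic normal form of the 1:1:2 resonance is a subsystem of the AA-butterfly. Duistermaat [6] proved it non-integrable, apart from the exceptional ratios, by continuing a period function on the zero level of the Hamiltonian into the complex domain. Christov [7] treated other first-order resonances by differential Galois theory. Such arguments exclude conservation laws (CLs), but do not by themselves produce chaotic real solutions. To our knowledge, no proof of chaos in a butterfly has been published.

Our goal is to decide, for every star and all values of its coefficients, whether the real motion is chaotic. Section II gives the equations, and Section III states the results. As in [4,6], we exploit the zero level of the Hamiltonian: close to it, the return maps can be computed explicitly. They are derived and used to construct horseshoes in Sections IV and V.

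## II. Connection types

Let $b$ be the common mode of a star. By changing the phases of the other modes we may assume that all $Z_j>0$. For triad $j$ put
$$\begin{aligned}
&\text{P-connection }(b=B_{1j}):&&\varepsilon_j=1,&&w_j=B_{2j}^*B_{3j},&&n_j=\tfrac12(|B_{3j}|^2-|B_{2j}|^2),\\
&\text{A-connection }(b=B_{3j}):&&\varepsilon_j=-1,&&w_j=-B_{1j}B_{2j},&&n_j=\tfrac12(|B_{1j}|^2+|B_{2j}|^2).
\end{aligned}$$
The vector $S_j=(w_j,n_j)$ is arbitrary in the first case, and is subject only to $n_j\ge|w_j|$ in the second. Differentiation gives
$$\dot b=\sum_jZ_jw_j,\qquad \dot w_j=2\varepsilon_jZ_jn_jb,\qquad \dot n_j=-2Z_j\operatorname{Re}(b^*w_j). \tag{2}$$
In particular,
$$\ddot b=\Lambda b,\qquad \Lambda=2\sum_j\varepsilon_jZ_j^2n_j\in\mathbb R. \tag{3}$$
Sys. (2) has the CLs
$$C_j=n_j^2+\varepsilon_j|w_j|^2\ge0,\qquad L=|b|^2+\sum_jn_j,\qquad H=\operatorname{Im}(b^*\dot b).$$
Here $C_j$ and $L$ are functions of the Manley–Rowe constants, and $H$ is the Hamiltonian up to normalization.

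A *reduced level* is a common level set of these CLs, taken modulo the rotation $(b,w_j)\mapsto e^{i\alpha}(b,w_j)$. For a butterfly it is in general three-dimensional. Its preimage in the space of amplitudes is compact, because the $C_j$ bound the non-common modes of the P-connected triads and $L$ then bounds the rest.

## III. Chaos

### A. Definition and results

We call a cluster *chaotic* if its flow has positive topological entropy on some compact invariant set. A *horseshoe* is a compact hyperbolic invariant set on which a return map is conjugate to a full shift on at least two symbols. Entropy does not increase on passing to a factor, so a horseshoe on a reduced level makes the cluster chaotic.

**Theorem on butterflies.** *The following butterflies have a horseshoe on a reduced level with $H\neq0$:*

1. *every AP-butterfly;*
2. *every PP- or AA-butterfly with $Z_1/Z_2\notin\{1/2,\,1,\,2\}$.*

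**Theorem on stars.** *A star is non-chaotic if and only if all its connections are of one type and there is a number $Z$ such that every $Z_j$ equals $Z$ or $2Z$.*

### B. Criterion

We use topological horseshoes [8], in the "stretching along paths" form of Papini and Zanolin [9]. Let $R$ be a closed rectangle transversal to a smooth flow on a three-dimensional manifold. Mark two opposite sides of $R$, and call a path in $R$ that joins them a *crossing*.

**Lemma 1.** *Let $R_0,R_1\subset R$ be disjoint compact sets on which the first-return map $f$ to $R$ and the return time are defined and continuous. Suppose that every crossing has, for each $i=0,1$, a subpath in $R_i$ whose image under $f$ is a crossing. Then the flow has a horseshoe.*

*Proof.* By induction, for every word $i_0\dots i_{m-1}$ a crossing has a subpath whose $k$-th image lies in $R_{i_k}$ for $k<m$, and whose $m$-th image is a crossing. By compactness every infinite word is realized. Hence $f$ has entropy at least $\log2$ on the set of points that stay in $R_0\cup R_1$.

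The variational principle and Abramov's formula give a compactly supported ergodic measure of positive entropy for the flow. By Ruelle's inequality its Lyapunov exponents have the signs $(+,0,-)$. For a $C^2$ flow, such a measure implies a horseshoe. This is Katok's theorem [10], in the version for flows due to Lian and Young [11]. ∎

## IV. Triad with a weak companion

### A. Amplitude-phase representation

If $H\ne0$, then $b$ never vanishes. Put $b=\rho e^{i\varphi}$ and $w_j=e^{i\varphi}(y_j+ix_j)$. Sys. (2) becomes
$$\begin{gathered}
\dot\rho=\sum_j Z_jy_j,\qquad \dot\varphi=H/\rho^2,\qquad H=\rho\sum_j Z_jx_j,\\
\dot x_j=-\dot\varphi\,y_j,\qquad \dot y_j=\dot\varphi\,x_j+2\varepsilon_jZ_j\rho\,n_j,\qquad \dot n_j=-2Z_j\rho\,y_j.
\end{gathered}\tag{4}$$

Consider a butterfly whose first triad is P-connected. Rescale time so that $Z_1=1$, and write $Z_2=r$ and $\varepsilon_2=\varepsilon$. We excite the second triad weakly:
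$$C_1=1,\qquad (x_2,y_2,n_2)=sS,\qquad L=1+s\mu,\qquad H=s\kappa/\sqrt2 .$$
Here $s>0$ is small, $\mu$ and $\kappa>0$ are fixed, and $S=(x,y,n)$ lies on a fixed quadric $n^2+\varepsilon(x^2+y^2)=C$.

The set $\Pi=\{y_1=0,\ n_1<-1/2\}$ is a cross-section. For bounded $S$ and small $s$, the CLs determine $\rho,x_1,n_1$ on $\Pi$ from $S$, so $S$ is a coordinate on it.

### B. Return map

Let $G(\gamma)$ be the time-$\gamma$ map of the linear system $x'=0$, $y'=\varepsilon n$, $n'=-y$. Define the twist
$$T:\ (x+iy,\ n)\mapsto\big(e^{i\chi(n)}(x+iy),\ n\big),\qquad \chi(n)=\arg(\mu-n+i\kappa)\in(0,\pi).$$

**Lemma 2.** *Let $\gamma=2\pi r$. As $s\to0$, the first-return map to $\Pi$, written in the coordinate $G(\gamma/2)S$, converges uniformly on compact sets to*
$$M=G(\gamma)\circ T. \tag{5}$$

This is a separatrix map in the spirit of [12]. For $\varepsilon=1$ it has the form of a kicked top [13].

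*Proof.* Fix a small $\rho_0$. We let $s\to0$ first and $\rho_0\to0$ afterwards.

*The region $\rho\ge\rho_0$.* Here $\dot\varphi=O(s)$. The first triad therefore converges to its separatrix
$$x_1=0,\quad y_1=\sin\tau,\quad n_1=\cos\tau,\quad \rho^2=1-\cos\tau,\quad \dot\tau=2\rho,$$
along which $S$ evolves by the group $G(r\tau)$. From $\Pi$ to $\rho=\rho_0$, the variable $\tau$ runs from $\pi$ to $2\pi-O(\rho_0)$.

When the orbit comes back to $\rho=\rho_0$ with $\dot\rho>0$, the CLs place it near the separatrix again, now at $\tau=O(\rho_0)$. It then reaches $\Pi$ at $\tau=\pi$. Each of these two pieces acts on $S$ as $G(\gamma/2)+O(\rho_0)+o(1)$.

*The region $\rho\le\rho_0$.* As long as $S$ is bounded, $n_1=1-\rho^2-s(n-\mu)$ is close to 1, so $\Lambda\ge1$. By (3),
$$\ddot\rho=\Lambda\rho+H^2/\rho^3\ge\rho .$$
Moreover $|\dot\rho|\le|w_1|+O(s)=O(\rho_0)$, and hence $\int\rho\,dt=O(\rho_0)$. By (2), in the non-rotating frame $S$ changes only by $O(\rho_0)$. In particular, it does stay bounded.

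The convex function $\rho$ has one minimum, say at $t=0$, and then returns to $\rho_0$. It satisfies $\rho(t)\ge\rho(0)\cosh t$. By (4), the passage multiplies $x+iy$ by $e^{i\Delta\varphi}$, up to $O(\rho_0)$. It remains to find $\Delta\varphi$.

At $t=0$ we have $|\dot b|=H/\rho$, while
$$|\dot b|=|w_1|+O(s),\qquad |w_1|^2=(1+n_1)\big(\rho^2+s(n-\mu)\big).$$
These relations give $\rho^2\le O(s)+O(s^2/\rho^2)$, so $\rho(0)^2=O(s)$. Put $\beta=b/\sqrt s$. Then $\beta(0)$ and $\dot\beta(0)$ are bounded, and at $t=0$
$$|\dot\beta|^2-2|\beta|^2=2(n-\mu)+o(1),\qquad \operatorname{Im}(\beta^*\dot\beta)=\kappa/\sqrt2. \tag{6}$$
In particular, $|\beta(0)|$ is bounded away from zero.

On bounded time intervals $\Lambda\to2$, so $\beta=\beta_+e^{\sqrt2t}+\beta_-e^{-\sqrt2t}+o(1)$. Relations (6) say that
$$4\beta_-^*\beta_+=\mu-n+i\kappa+o(1).$$
The limiting hyperbola turns from the direction of $\beta_-$ to that of $\beta_+$, that is, through the angle $\chi(n)$. The tails are uniformly negligible, since $0<\dot\varphi\le\mathrm{const}/\cosh^2t$. Thus $\Delta\varphi=\chi(n(0))+o(1)$.

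The return map therefore tends to $G(\gamma/2)\circ T\circ G(\gamma/2)$, which is (5) in the stated coordinate. ∎

## V. Generic clusters

Subsections A–C prove the Theorem on butterflies. In A and B we take $\kappa$ small. We then take $s$ so small that the first three iterates of the true return map differ from those of $M$ by at most $\kappa^2$ on the compact sets involved. Every estimate written for $M$ then holds for the true map as well.

In the strip $n=\mu+O(\kappa)$ we use the coordinates $\theta=\arg(x+iy)$ and $\chi$, so that $n=\mu-\kappa\cot\chi$. The angle after the twist is $\psi=\theta+\chi$.

### A. PP-butterfly

Number the triads so that $r<1$. Since $r\ne1/2$, we have $\sin\gamma\ne0$. The change $(x,y)\mapsto(-x,-y)$ commutes with $T$, so we may assume that
$$G(\gamma)(x,y,n)=(x,\ cy-dn,\ cn+dy),\qquad c^2+d^2=1,\quad d>0 .$$
Put $\sigma=\sin(\pi/4)$, $\mu=\sigma d/(1-c)$ and $C=1+\mu^2$. The circle $n=\mu$ then has radius 1. The map $G(\gamma)$ sends its point with angle $\psi$ to the height
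$$n=\mu+d(\sin\psi-\sigma), \tag{7}$$
and sends its point with angle $\pi/4$ to its point with angle $-\pi/4$.

For a small $\eta<\pi/16$, fixed before $\kappa$, let
$$R=\{|\theta+\pi/4|\le\eta,\ \ \pi/8\le\chi\le7\pi/8\},$$
with the sides $\chi=\mathrm{const}$ marked. Along any crossing, $\psi$ runs through both intervals
$$U_0=\{|\psi-\pi/4|\le\pi/16\},\qquad U_1=\{|\psi-\pi/2|\le\pi/16\}.$$

**Return in one step.** Fix $a\in(0,\pi/16]$. Take any path in the strip $n=\mu+O(\kappa)$ along which $\psi$ runs through $[\pi/4-a,\pi/4+a]$. By (7), the ends of its image lie on opposite sides of $n=\mu$, at distances much larger than $\kappa$. So a piece of the image traverses the band $\pi/8\le\chi\le7\pi/8$. On this piece (7) forces $\psi=\pi/4+O(\kappa)$, and the new angle is $\theta=-\pi/4+O(\kappa)$. The piece is therefore a crossing. In particular, this applies to $U_0$.

**Return in three steps.** Let $\psi\in U_1$, and mark the first and second images by one and two primes. By (7),
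$$m:=n'-\mu=d(\sin\psi-\sigma)+O(\kappa)$$
is positive and bounded away from zero. Hence $\chi(n')=\pi-\kappa/m+O(\kappa^3)$. The second twist replaces $x'$ by $-x'+O(\kappa)$, and $y'$ by $-y'+\kappa x'/m+O(\kappa^2)$.

We have $cn'-dy'=n$, $cy'+dn'=\sin\psi+O(\kappa)$ and $x'=\cos\psi+O(\kappa)$. It follows that
$$\theta''=\psi-\pi+O(\kappa),\qquad n''=n+\frac{\kappa\cos\psi}{\sin\psi-\sigma}+O(\kappa^2).$$
The point is thus back in the strip. Its initial twist angle was $\chi=\psi+\pi/4+O(\eta)$. Therefore $\psi''=\Psi(\psi)+O(\eta+\kappa)$, where
$$\Psi(\psi)=\psi-\pi+\operatorname{arccot}\Big[\cot\big(\psi+\tfrac\pi4\big)-\frac{\cos\psi}{\sin\psi-\sigma}\Big]$$
and arccot takes values in $(0,\pi)$.

Since arccot is decreasing and $5\pi/4-\psi\in(0,\pi)$, the difference $\Psi(\psi)-\pi/4$ has the sign of
$$-\cot\big(\psi-\tfrac\pi4\big)-\cot\big(\psi+\tfrac\pi4\big)+\frac{\cos\psi}{\sin\psi-\sigma}
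=-\frac{\sin2\psi}{\sin^2\psi-\sigma^2}+\frac{\cos\psi}{\sin\psi-\sigma}
=-\frac{\cos\psi}{\sin\psi+\sigma}.$$
This has opposite signs at the two ends of $U_1$. So, for small $\eta$ and $\kappa$, the angle $\psi''$ runs through a fixed interval around $\pi/4$. By the one-step argument, the third image contains a crossing.

Let $R_0$ consist of the points of $R$ with $\psi\in U_0$ whose first image lies in $R$. Let $R_1$ consist of those with $\psi\in U_1$ whose third image lies in $R$. The two intermediate images of $R_1$ are outside $R$. Lemma 1 gives a horseshoe. ∎

### B. AP-butterfly

Now $\varepsilon=-1$, and $\gamma>0$ is arbitrary. Take $C=0$ and $\mu=1$. Define $0<\psi_1<\psi_2<\pi/2$ by
$$\sin\psi_k=\tanh(k\gamma/2),\qquad k=1,2.$$
The map $G(k\gamma)$ sends $(\cos\psi,\sin\psi,1)$ to the height
$$n=1-\sinh(k\gamma)\,(\sin\psi-\sin\psi_k). \tag{8}$$
It sends the point with angle $\psi_k$ to the point with angle $-\psi_k$ on the same circle.

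Choose $0<\eta<\pi/2-\psi_2$, and let
$$R=\{-\pi/2\le\theta\le-\psi_1/2,\ \ \psi_1/2\le\chi\le\pi-\eta\},$$
with the sides $\chi=\mathrm{const}$ marked. Along a crossing, $\psi$ runs through $[0,\pi/2-\eta]$. This interval contains small disjoint closed intervals around $\psi_1$ and $\psi_2$.

Near $\psi_1$, the one-step argument, with (8) in place of (7), shows that the first image contains a crossing. Near $\psi_2$, the first image has $n-1$ negative and bounded away from zero. It lies outside $R$, and the next twist angle is $O(\kappa)$. Hence $M^2=G(2\gamma)\circ T+O(\kappa)$ there, and the same argument shows that the second image contains a crossing. Lemma 1 applies as before. ∎

### C. AA-butterfly and ray

With no P-connected triad, Lemma 2 is unavailable. We use instead the unstable state in which only the common mode is excited.

Take $Z_1=1$ and $Z_2=r>1$, with $r\neq2$. On the invariant subspace $B_{1j}=B_{2j}=z_j$ the equations are
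$$\dot z_j=Z_jz_j^*b,\qquad \dot b=-z_1^2-rz_2^2. \tag{9}$$
Fix $L=1$ and $H=-2h$, with $h>0$ small. Put $b=\rho e^{i\varphi}$ and $z_j=e^{i\varphi/2}(q_j+ip_j)$. On the reduced level each pair $(q_j,p_j)$ is defined up to sign. In the time $d\tau=\rho\,dt$,
$$q_j'=Z_jq_j-\Omega p_j,\qquad p_j'=-Z_jp_j+\Omega q_j,\qquad \Omega=h/\rho^3, \tag{10}$$
$$\rho^2=1-|q|^2-|p|^2,\qquad \rho\,(q_1p_1+rq_2p_2)=h. \tag{11}$$

Let $\mathcal B=\{|q|\le\delta,\ |p|\le\delta\}$, with $\delta$ small. By (10), orbits enter this box transversally through the face $|p|=\delta$, and leave it transversally through $|q|=\delta$. Put
$$J=rq_2p_2/h,\qquad\text{and, on the exit face,}\qquad \xi=|q_2|/|q_1|^r\in[0,\infty].$$
Below, the constants in $O(h\delta)$ and $O(\delta^2)$ are independent of $h$ and $\delta$. The symbols $O(h)$ and $o(1)$ refer to $h\to0$ at fixed $\delta$.

#### 1. Passage through the box

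In $\mathcal B$ we have $0<\Omega\le2h$. For an orbit that stays in $\mathcal B$ for $0\le\tau\le\Theta$, variation of constants in (10) gives
$$q_j(\Theta)=e^{Z_j\Theta}\big(q_j(0)+O(h\delta)\big),\qquad p_j(\Theta)=e^{-Z_j\Theta}p_j(0)+O(h\delta). \tag{12}$$
In the same way,
$$|q(\tau)|\le\delta e^{\tau-\Theta}+O(h\delta),\qquad |p(\tau)|\le\delta e^{-\tau}+O(h\delta).$$
By (11), $|q||p|\ge h/r$. At $\tau=\Theta/2$ this gives $\Theta=O(\log(1/h))$. Thus every orbit leaves the box, and the passage map is continuous.

Integrating $(q_2p_2)'=\Omega(q_2^2-p_2^2)$, we obtain
$$J(\Theta)=J(0)+O(\delta^2). \tag{13}$$
If $q=o(1)$ at the entry, then $\Theta\to\infty$ by (12), and so $p=o(1)$ at the exit.

#### 2. Excursion from the box

For a given $\xi$, define $c_1,c_2\ge0$ by $c_1+c_2=1$ and $c_2/c_1^r=\xi^2$. For $\tau\le0$ let
$$Q_j=c_je^{2Z_j\tau},\qquad V=Q_1+Q_2,\qquad g_j=\frac{Z_jQ_j}{Q_1+rQ_2}.$$
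Regarding $g_j$ as a function of $V\in(0,1]$, put
$$F_j(\xi)=2g_j(1)+\int_0^1\frac{g_j(1)-g_j(V)}{(1-V)^{3/2}}\,dV. \tag{14}$$
These functions are continuous on $[0,\infty]$. They satisfy $F_1+F_2=2$ and $F_2(\infty)=2$.

**Lemma 3.** *An orbit that leaves $\mathcal B$ at $(q,p)$, with $p=o(1)$, next enters it at a point $(\tilde q,\tilde p)$ with*
$$\tilde q=p+O(h),\qquad \tilde p=-q+O(h),\qquad |\tilde J+J-F_2(\xi)|\le e(\delta)+o(1),$$
*where $e(\delta)\to0$ as $\delta\to0$. The estimates are uniform in $\xi\in[0,\infty]$.*

*Proof.* Use the non-rotating frame in which $b=u+iv$ is positive at the exit, and write $z_j=q_j+ip_j$ in this frame. Then
$$\dot q_j=Z_j(uq_j+vp_j),\qquad \dot p_j=Z_j(vq_j-up_j),\qquad \ddot v=\Lambda v,\qquad u\dot v-v\dot u=-2h .$$

If $h=0$, then $v\equiv0$, and the solution is $(q_je^{Z_j\tau},p_je^{-Z_j\tau})$ with $\dot\tau=u$. For small $p$ we have $\dot u<0$ throughout the excursion. So $\tau$ rises and then returns to its initial value, with the sign of $u$ reversed. The rotation by $\pi$ that makes $b$ positive again gives the map $(q,p)\mapsto(p,-q)$.

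Near $p=0$ the excursion map is smooth on the exit face, and $h$, regarded there as a function of $(q,p)$, has non-zero differential. The map is therefore $(p,-q)$ plus $h$ times a smooth map. This proves the first two estimates. It also shows that $\tilde J+J$ is smooth in $(q,p)$, so it suffices to compute its value at $p=0$.

On the orbit with $p=0$, put $t=0$ and $\tau=0$ at the turning point. Then $q_j^2=Q_j$ is even in $t$, $u$ is odd, and $u^2=1-V$. The excursion occupies an interval $|t|\le t_0$, with $t_0$ of order $\log(1/\delta)$.

To first order, $v=h(v_e+\mathrm{const}\cdot u)$, where $v_e$ is the even solution of $\ddot v=\Lambda v$ with $(v_e/u)^{\displaystyle\cdot}=-2/u^2$. As $|t|\to\infty$, $v_e$ grows at most linearly and $V$ decays exponentially, uniformly in $\xi$.

Now integrate $(q_2p_2)^{\displaystyle\cdot}=rv(q_2^2+p_2^2)$. The odd part of $v$ drops out. The final rotation differs from $\pi$ by an angle of order $ht_0$. It therefore reverses the sign of $q_2p_2$, up to an error of order $ht_0\delta^2$. Consequently, as $\delta\to0$, the value of $\tilde J+J$ tends uniformly to
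$$-r^2\int_{-\infty}^\infty v_eQ_2\,dt=-r\int_{-\infty}^0\frac{v_e}{u}\,\dot Q_2\,dt .$$

Integrate by parts up to a small time $t<0$. Using $v_e(0)=-2/(c_1+rc_2)$ and $\dot V=2u(Q_1+rQ_2)$, we get
$$\frac{2g_2(1)}{u(t)}-\int_0^{V(t)}\frac{g_2\,dV}{(1-V)^{3/2}}+O(t).$$
Since $2/u(t)=2+\int_0^{V(t)}(1-V)^{-3/2}dV$, the limit as $t\to0$ is (14). ∎

#### 3. Splitting function

Wherever $F_1,F_2>0$, define
$$\hat\xi=\xi\,\frac{F_1(\xi)}{F_2(\xi)},\qquad D(\xi)=F_2(\hat\xi)-F_1(\xi)=F_2(\xi)-F_1(\hat\xi).$$
In the excluded case $r=2$, formula (14) gives $F_1=2/(1+4\xi^2)$. Then $\hat\xi=1/(4\xi)$ and $D\equiv0$, in agreement with integrability.

**Lemma 4.** *If $r>1$ and $r\ne2$, there is an interval $[\xi_-,\xi_+]\subset(0,\infty)$ on which $F_1,F_2>0$ and at whose ends $D(\xi_-)D(\xi_+)<0$.*

*Proof.* We use the elementary integral
$$\int_0^1(V^{-1/2}-1)(1-V)^{-3/2}dV=2. \tag{15}$$

*Positivity.* The function $g_2$ increases with $V$, so $F_2>0$ for $\xi>0$. Next,
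$$\frac{d}{d\tau}\log\big(V^{1/2}g_1\big)=\frac{Q_1^2+r(2-r)(2Q_1Q_2+Q_2^2)}{(Q_1+Q_2)(Q_1+rQ_2)} .$$
For $r<2$ and $\xi<\infty$ this gives $g_1(V)<g_1(1)V^{-1/2}$ when $V<1$. Then $F_1>0$ by (15).

*Asymptotics.* Let $c_j\to0$, let $k$ be the other index, and put $\nu=Z_j/Z_k$. Then $g_j/c_j\to\nu V^{\nu-1}$. This ratio is bounded by a constant times $V^{\nu-1}$, and has a bounded derivative on $[1/2,1]$. By dominated convergence,
$$\frac{F_j}{c_j}\to A(\nu)=\nu\Big[2+\int_0^1\frac{1-V^{\nu-1}}{(1-V)^{3/2}}\,dV\Big].$$
The bracket increases strictly with $\nu$, and vanishes at $\nu=1/2$ by (15). Hence
$$F_2\sim A(r)\,\xi^2\quad(\xi\to0),\qquad F_1\sim A(1/r)\,\xi^{-2/r}\quad(\xi\to\infty),$$
where $A(r)>0$ and $A(1/r)$ has the sign of $2-r$.

*Signs of $D$.* As $\xi\to0$, we have $\hat\xi\asymp1/\xi$. Then $|F_1(\hat\xi)|\asymp\xi^{2/r}$ dominates $F_2(\xi)\asymp\xi^2$. So $D$ has the sign of $r-2$ for small $\xi$.

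If $r<2$, let $\xi\to\infty$. Then $\hat\xi\asymp\xi^{1-2/r}\to0$. Because $r>1$, the term $F_2(\hat\xi)\asymp\xi^{2-4/r}$ dominates $F_1(\xi)\asymp\xi^{-2/r}$. So $D>0$.

If $r>2$, then $F_1$ is eventually negative and has a first zero. As $\xi$ increases to this zero, $F_2(\hat\xi)=O(F_1(\xi)^2)$. So $D<0$. ∎

#### 4. Construction of the horseshoe

On the exit face take the rectangle
$$R=\{\xi_-\le\xi\le\xi_+,\ |J|\le\eta\},$$
with the sides $\xi=\xi_\pm$ marked. By (11), $(\xi,J)$ are coordinates on $R$, and $p=O(h)$ there.

We choose $\eta$ small, then $\delta$ small with $\delta^2\ll\eta$, and then $h$ small. The sign $\approx$ means equality up to an error that these choices make arbitrarily small, uniformly on $R$. The sign $\simeq$ means that the ratio of the two sides is $\approx1$. We follow a point of $R$ through three rounds, each consisting of an excursion and a passage. Let $J_k$ be the value of $J$ at the $k$-th entry.

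*First round.* Denote the entry value of $p$ by $P$. By Lemma 3,
$$J_1\approx F_2(\xi),\qquad |P_2|/|P_1|^r\approx\xi,\qquad \tilde q_1=O(h),\qquad \tilde q_2=hJ_1/(rP_2).$$
Since $|P_2|\le\delta$, (12) gives $q_2(\Theta)=e^{r\Theta}\tilde q_2(1+O(\delta^2))$. Hence $e^{r\Theta}=O(1/h)$ and $q_1(\Theta)=O(h^{1-1/r})$. The exit value of $\xi$ thus tends to infinity, and $|q_2(\Theta)|\simeq\delta$. It follows that
$$e^{-r\Theta}\simeq\frac{hJ_1}{r|P_2|\delta},\qquad p_1(\Theta)\simeq e^{-\Theta}P_1. \tag{16}$$
The second relation follows from (12), because $e^{-\Theta}\asymp h^{1/r}\gg h$.

*Second round.* By Lemma 3, (13) and $F_2(\infty)=2$, we have $J_2\approx2-F_2(\xi)=F_1(\xi)$. At the entry,
$$|\tilde p_2|\simeq\delta,\qquad |\tilde q_2|\simeq\frac{hJ_2}{r\delta},\qquad |\tilde q_1|\simeq e^{-\Theta}|P_1|,$$
with $\Theta$ as in (16). The errors $O(h\delta)$ in (12) are small relative to both $\tilde q_1$ and $\tilde q_2$. So the next exit value of $\xi$ is, up to a factor $\approx1$,
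$$\frac{|\tilde q_2|}{|\tilde q_1|^r}\simeq\frac{J_2}{J_1}\,\frac{|P_2|}{|P_1|^r}\approx\hat\xi .$$

*Third round.* Now $J_3\approx F_2(\hat\xi)-F_1(\xi)=D(\xi)$. Both components of $\tilde p$ stay away from zero as $h\to0$. By Lemma 4, any crossing of $R$ has a subpath along which $J_3$ runs through $[-\eta/2,\eta/2]$.

On this subpath (11) gives $\tilde q_1\tilde p_1\simeq h$. By (12), $q_1\ne0$ at the third exit, and the quantity
$$\omega=\operatorname{sign}(\tilde p_2)\,\frac{q_2}{|q_1|^r}
=\frac{hJ_3/(r|\tilde p_2|)+O(h\delta)}{|\tilde q_1+O(h\delta)|^r}$$
is continuous. At the two ends of the subpath, $\omega$ has opposite signs and $|\omega|\asymp h^{1-r}\to\infty$. So $\omega$ runs through both $[\xi_-,\xi_+]$ and $[-\xi_+,-\xi_-]$. At the exit we have $\xi=|\omega|$, and $|J|\le\eta$ by (13). Both pieces are therefore mapped to crossings of $R$.

Let $R_0$ and $R_1$ consist of the points of $R$ whose third exit lies in $R$, with $\omega>0$ and $\omega<0$ respectively. They are compact and disjoint. The first two exits lie outside $R$, since $\xi\to\infty$ at the first and $J\approx F_1(\xi)$ exceeds $\eta$ at the second. Lemma 1 gives a horseshoe. This completes the proof of the Theorem on butterflies. ∎

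The AA-ray of [5] is the subsystem $B_{1j}=B_{2j}$, for one value of $j$, of the AA-butterfly. It contains Sys. (9), and so it is chaotic for the same ratios. Sys. (9) itself is the cubic normal form of the 1:1:2 resonance, whose non-integrability [6] is thus strengthened to the existence of a horseshoe.

### D. Star

We now prove the Theorem on stars. A star that violates its condition contains two triads with different connection types, or with a coupling ratio outside $\{1/2,1,2\}$. Setting all other modes to zero gives an invariant chaotic butterfly.

Conversely, let all $\varepsilon_j=\varepsilon$ and, after rescaling time, all $Z_j\in\{1,2\}$. Sys. (2) is linear in each $S_j$, so we may add up the vectors with equal coefficients. This gives a butterfly with $Z_1=1$ and $Z_2=2$, in which one of the vectors may be zero.

**Additional CL.** Write $b^*w_j=Y_j+iX_j$ and $w_1^*w_2=U+iW$. In our variables, the integral of [3] takes the form
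$$K=2n_1U+(\varepsilon n_1^2-|w_1|^2)\,n_2-X_1^2 .$$
Indeed, $\dot X_1=-2W$ and $\dot U=2\varepsilon n_1Y_2+4\varepsilon n_2Y_1$. Therefore $\dot K=4(|w_1|^2Y_2-Y_1U+X_1W)$. This vanishes because $(b^*w_1)(w_1^*w_2)=|w_1|^2b^*w_2$.

**Dimension of the levels.** To exclude chaos on singular levels as well, we show that on *every* reduced level the set $K=\mathrm{const}$ has dimension at most 2.

Where $b=0$, a point is determined by $n_1$ and the relative phase of $w_1$ and $w_2$. Where $b\ne0$, use the variables of (4), and fix $S_1$ on its quadric. The equation
$$(L-n_1-n_2)(x_1+2x_2)^2=H^2 \tag{17}$$
defines a curve in the $(x_2,n_2)$-plane, and $C_2$ determines $y_2$ up to sign. So the points with $n_1x_1y_1=0$ form a set of dimension at most 2.

If $n_1x_1y_1\ne0$, then the equation
$$K=2n_1(x_1x_2+y_1y_2)+(\varepsilon n_1^2-y_1^2)\,n_2-(L-n_1)x_1^2$$
makes $y_2$ an affine function of $(x_2,n_2)$. The CL $C_2$ then defines a conic in this plane, with a non-zero coefficient of $x_2^2$. It meets (17) in finitely many points:

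- For $H\neq0$, the curve (17) is an irreducible cubic.
- For $H=0$, it is the line $x_2=-x_1/2\ne0$. A sphere, a two-sheeted hyperboloid or a cone contains no straight line with constant $x_2\ne0$.

This proves the bound.

**Entropy of the reduced flow.** The quadratic rotation invariants, together with $n_1$ and $n_2$, obey a closed polynomial system. The reduced flow is thus the restriction of a smooth flow in a Euclidean space.

Suppose that it has a compactly supported ergodic measure of positive entropy. This measure lives on one level of all the CLs. The level is semialgebraic, so it is a finite union of smooth manifolds of dimension at most 2. One of them, $\Gamma$, has positive measure.

By Ledrappier and Young [14], positive entropy implies that the conditional measures on stable and unstable manifolds have no atoms. So almost every point of $\Gamma$ is a limit of other points of $\Gamma$ along its stable manifold, along its unstable manifold, and along its orbit. The tangent space of $\Gamma$ then contains three independent vectors, a contradiction.

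**Entropy of the star.** By Bowen's inequality [15], the entropy of a compact extension is at most the entropy of the factor plus the supremum of the entropies of the fibres. The rotations are isometries and contribute nothing.

For a given $b(t)$, the remaining amplitudes solve a real-linear system. Its bounded solutions form a finite-dimensional space, on which the evolution operators are uniformly bounded. So these fibres have zero entropy too, and the star is not chaotic. ∎

The admissible values $1/2$, $1$, $2$ quoted in [5] must therefore be read as pairwise ratios. A star whose coefficients take all three values contains the ratio 4, and is chaotic.

### E. Bigger clusters and detuning

**Corollary 1.** *Let a cluster contain a butterfly covered by the Theorem on butterflies, and let no other triad have more than one mode in this butterfly. Then the cluster is chaotic. In particular, a connected cluster of $N$ triads without cycles is chaotic if it has an AP-connection. In any case it is chaotic for all but at most $3^{N-1}$ choices of the ratios $|Z_1|:\dots:|Z_N|$.*

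Here two triads with two common modes count as a cycle.

*Proof.* Set all modes outside the butterfly to zero. Every term contributed by another triad contains one of these modes, so the subspace is invariant.

In a cluster without cycles, every pair of adjacent triads satisfies the hypothesis on shared modes. If the cluster is not chaotic, each of the $N-1$ edges of a spanning tree of its triads must carry one of three ratios. ∎

**Corollary 2.** *A chaotic butterfly has horseshoes for an open set of values of $(C_1,C_2,L,H)$, and at arbitrarily small amplitudes. If arbitrary detuning terms $i\Delta_kB_k$, with real $\Delta_k$, are added to its equations, it has horseshoes at sufficiently large amplitudes.*

*Proof.* Our horseshoes lie in the regular part of a reduced level, and hyperbolic sets survive small smooth perturbations. This gives the open set. The symmetry $B(t)\mapsto\lambda B(\lambda t)$ changes the amplitudes by any factor.

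Detuning preserves $C_1$, $C_2$ and $L$, and adds a linear function of $n_1,n_2$ to $H$. The same scaling makes it an arbitrarily small perturbation at large amplitudes. ∎

## VI. Summary

The connection types and the coupling coefficients decide completely whether a star is chaotic. The integrable stars of [1–3] have zero entropy on every compact invariant set, and all other stars contain a horseshoe. This includes every AP-butterfly, and the PP-butterfly with ratio 3/4 examined numerically in [5]. The horseshoes occur arbitrarily close to the level $H=0$, so the solvability of that level gives no guarantee of regular motion nearby.

Two questions remain outside these results. We have not estimated the measure of the chaotic set, and in bigger clusters our chaotic orbits involve only two excited triads. Nor have we classified the clusters, other than stars, to which Corollary 1 does not apply.
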